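\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Cov}{Cov}

\title{Hitting probabilities in $\Z^d$-extensions:\\ sharp uniform estimates and the Lorentz gas}
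\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a recurrent $\Z^d$-extension and a finite set of sites $\Sigma$, we compare the transition matrix $P_\Sigma$ with the potential matrix $Q_\Sigma$. Over a Gibbs-Markov map, we prove that $\Id-P_\Sigma=Q_\Sigma^{-1}+O(\eps^2)$, where $\eps$ is the largest probability of changing site. The constant does not depend on $\Sigma$, not even through its cardinality, and the order of the error is optimal. This strengthens a first order asymptotic theorem of Thomine.

We extend the comparison to Young towers under sharp moment conditions, and show that in dimension $2$ the difference $(\Id-P_\Sigma)^{-1}-Q_\Sigma$ converges to a scalar as the sites move apart. For the planar Lorentz gas with finite horizon, this gives a two-term expansion of the transition matrix. We also obtain the leading term in infinite horizon.
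\end{abstract}

\section*{Introduction}

Let $(A,\mu,T)$ be a probability-preserving system and $F:A\to\Z^d$. The map $\widetilde T(x,p)=(Tx,p+F(x))$ preserves the product $m$ of $\mu$ with the counting measure. Throughout, \emph{this extension is assumed ergodic and recurrent}. Let $\Sigma\subset\Z^d$ be finite, with at least two points. Write $[\Sigma]=A\times\Sigma$ and $[p]=A\times\{p\}$, and let $T_\Sigma$ be the first return map to $[\Sigma]$. The \emph{transition matrix}
\[
 P_{\Sigma,pq}:=m\big([p]\cap T_\Sigma^{-1}[q]\big)
\]
is bi-stochastic and irreducible. Hence $\Id-P_\Sigma$ has an inverse $G_\Sigma$ on the space $\R_0^\Sigma$ of functions with zero sum. The \emph{potential matrix} $Q_\Sigma$ acts on the same space and is defined by
\begin{equation}\label{eq:Q}
 \langle f,Q_\Sigma g\rangle:=\lim_{s\to1^-}\sum_{n\ge0}s^n\sum_{p,q\in\Sigma}f_pg_q\,\mu(S_nF=q-p),
 \qquad S_nF=\sum_{j<n}F\circ T^j .
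\end{equation}
Fourier analysis gives access to $Q_\Sigma$, and the problem is to deduce $P_\Sigma$ from it.

For a random walk, $G_\Sigma=Q_\Sigma$; see Spitzer~\cite{Sp}. With memory, the equality fails. For Markov extensions of Gibbs-Markov maps, P\`ene and Thomine~\cite{PT1} showed that it holds asymptotically for two distant sites, under assumptions on the tails of $F$. Thomine~\cite[Theorem~0.1]{Th} then proved the following, for any family $(\Sigma_\eta)$ of fixed cardinality as $\eta\to0$:
\begin{equation}\label{eq:Th}
 P_{\Sigma_\eta}=\Id-\eta R+o(\eta),\ R\text{ irreducible}
 \iff Q_{\Sigma_\eta}=\eta^{-1}S+o(\eta^{-1}),\ S\text{ irreducible},
\end{equation}
and in this case $S$ is the inverse of $R$ on $\R_0^\Sigma$. Irreducibility of $S$ means that $\langle f,Sf\rangle>0$ whenever $f=\delta_p-\delta_q\neq0$. To our knowledge this is the strongest result so far. It requires all sites to communicate on one time scale, has no error bound, and does not cover billiards.

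Our first theorem holds for every $\Sigma$. Set
\[
 \eps(\Sigma):=\max_{p\in\Sigma}(1-P_{\Sigma,pp}),\qquad
 \|M\|_*:=\sup\{|\langle f,Mg\rangle|:\ f,g\in\R_0^\Sigma,\ \|f\|_1,\|g\|_1\le1\}.
\]
Let $\sep(\Sigma)$ be the least distance between two sites. Then $\eps(\Sigma)$ is at most the probability that an excursion from $[0]$ reaches distance $\sep(\Sigma)$. It thus vanishes as $\sep(\Sigma)\to\infty$, uniformly in $|\Sigma|$.

\begin{theorem}\label{thm:GM}
Consider a Markov extension of a Gibbs-Markov map. There is a constant $C$ such that, for every finite $\Sigma$, the operator $Q_\Sigma$ is invertible and, for all $f,g\in\R_0^\Sigma$:
\begin{itemize}
\item[(a)] $\|Q_\Sigma^{-1}-(\Id-P_\Sigma)\|_{\ell^2\to\ell^2}\le C\eps(\Sigma)^2$ on $\R_0^\Sigma$;
\item[(b)] $|\langle f,(G_\Sigma-Q_\Sigma)g\rangle|\le C\eps(\Sigma)\langle f,Q_\Sigma f\rangle^{1/2}\langle g,Q_\Sigma g\rangle^{1/2}$, and
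\[C^{-1}\langle f,Q_\Sigma f\rangle\le\langle f,G_\Sigma f\rangle\le C\langle f,Q_\Sigma f\rangle;\]
\item[(c)] $\|G_\Sigma-Q_\Sigma\|_*\le C|\Sigma|$.
\end{itemize}
\end{theorem}

Estimate (b) is relative, so it is effective on all time scales at once. The orders in (a), (b) and (c) are all attained (Example~\ref{ex:persistent}).

Next, let $A$ be a Young tower of height $\tau$ over a Gibbs-Markov map $(Y,\nu,T_Y)$. Let $D(y)$ be the diameter of the path in $\Z^d$ followed while climbing the column over $y$, with the convention $D=0$ on $\{\tau=1\}$. Put $\rho(x)=1+x$ if $d=1$, and $\rho(x)=1+\ln(1+x)$ if $d\ge2$. For $j\in\{1,2\}$, consider the condition
\begin{equation}\tag{H$_j$}
 \int_Y\big(\tau^2+\tau\rho(D)^j\big)\dd\nu<\infty .
\end{equation}
Both conditions hold for Gibbs-Markov maps ($\tau\equiv1$), whatever $F$ is.

\begin{theorem}\label{thm:tower}
Consider a Markov extension of a Young tower satisfying {\rm(H$_1$)}. The limit~\eqref{eq:Q} exists, and there is a constant $C$ such that, for every finite $\Sigma$,
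\[
 \|G_\Sigma-Q_\Sigma\|_*\le C|\Sigma|^2\int_Y\tau\rho(D)\min\{\rho(D),1+\|Q_\Sigma\|_*\}\dd\nu .
\]
In particular, \eqref{eq:Th} holds under {\rm(H$_1$)}, and $\|G_\Sigma-Q_\Sigma\|_*\le C'|\Sigma|^2$ under {\rm(H$_2$)}.
\end{theorem}

None of the moments $\tau^2$, $\rho(D)$, $\rho(D)^2$ can be dispensed with, and the last two cannot be weakened (Example~\ref{ex:moments}). The bounded error has a limit.

\begin{theorem}\label{thm:kappa}
Assume {\rm(H$_2$)}. If $d=1$, assume also that $\langle f,Q_{\{0,z\}}f\rangle=o(|z|)$ for $f=\delta_0-\delta_z$. Then there is $\kappa\in\R$ such that, for every fixed cardinality $|\Sigma|$,
\[
 G_\Sigma=Q_\Sigma+\kappa\Id+o(1)\qquad\text{as }\sep(\Sigma)\to\infty .
\]
\end{theorem}

This covers the planar, L\'evy and Cauchy cases computed in~\cite[Section~6]{Th}. The extra assumption for $d=1$ cannot be dropped. Our main application is to billiards.

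\begin{corollary}\label{cor:Lorentz}
Consider the collision map of a planar $\Z^2$-periodic Lorentz gas. Let $x_1,\dots,x_n\in\R^2$ be distinct, let $\Sigma_t=\{tx_i+o(t)\}\subset\Z^2$, and let $\Pi$ be the orthogonal projection onto $\R_0^n$.

If the horizon is finite, let $\Cov$ be the asymptotic covariance of $F$ and $c=\pi\sqrt{\det\Cov}$. Put $M_{ii}=0$ and $M_{ij}=\ln|\Cov^{-1/2}(x_i-x_j)|$ for $i\ne j$. For a constant $\beta$ depending only on the periodic table,
\[
 P_{\Sigma_t}=\Id-\frac{c}{\ln t}\,\Pi+\frac{c}{\ln^2t}\,\Pi(\beta\Id-M)\Pi+o\Big(\frac1{\ln^2t}\Big).
\]
If there are two non-parallel infinite corridors, then, with $\Gamma$ as in~\eqref{eq:infinite},
\[
 P_{\Sigma_t}=\Id-\frac{2\pi\sqrt{\det\Gamma}}{\ln\ln t}\,\Pi+o\Big(\frac1{\ln\ln t}\Big).
\]
\end{corollary}

In finite horizon, the shape of the configuration is therefore invisible at first order and appears at second order. For that model, the laws of the first return and first hitting times, and of the phase at the first hitting, were found by Dolgopyat, Sz\'asz and Varj\'u~\cite{DSV}.

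The use of the transfer operator in the balayage identity comes from~\cite{PT2,Th}. The proof in~\cite{Th} follows the induced dynamics up to the time scale of the transitions, as in the theory of rare events and metastability~\cite{KL,DW}. We use instead an exact formula for $G_\Sigma-Q_\Sigma$, of Schur complement type, which involves the oscillation of a potential inside each site. Controlling such oscillations is also the principle of the resolvent approach to metastability~\cite{LMS,MV}. Only ergodicity is needed, so periodicity requires no separate treatment. For towers we do not obtain uniformity in $|\Sigma|$, and Theorem~\ref{thm:kappa} comes without a rate.

Section~\ref{sec:setting} gives the setting and the exact formula, and Section~\ref{sec:GM} proves Theorem~\ref{thm:GM}. Section~\ref{sec:lattice} studies potentials on the whole lattice. Theorems~\ref{thm:tower} and~\ref{thm:kappa} are proved in Sections~\ref{sec:tower} and~\ref{sec:kappa}. Section~\ref{sec:examples} contains the Lorentz gas and the examples.

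\section{Setting and basic identities}\label{sec:setting}

The constants $C$ depend only on the extension. We often omit the index $\Sigma$ from $P$, $G$ and $Q$. Functions on $\Sigma$ are viewed as functions on $A\times\Z^d$ which are constant on sites and vanish outside $[\Sigma]$. We write $u_r=u(\cdot,r)$, and $(\sigma_zu)_r=u_{r-z}$ for translations.

\subsection{Gibbs-Markov maps and towers}

Let $(Y,\nu,T_Y)$ be a probability-preserving Gibbs-Markov map with partition $\alpha$, as in~\cite[Definition~1.5]{Th}, and let $L$ be its transfer operator. Let $|h|_\B$ be the supremum of the Lipschitz constants of $h$ on the elements of $\alpha$. Let $\B$ be the space of real functions with $\|h\|_\B:=\|h\|_\infty+|h|_\B<\infty$.

We use two standard facts. The unit ball of $\B$ is relatively compact in $L^2(\nu)$. And there is $\theta<1$ such that, for every cylinder $c$ of length $n\ge1$ (see~\cite[Proposition~A.5]{Th}),
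\begin{equation}\label{eq:cyl}
 \|L^n(h\one_c)\|_\B\le C\Big(\theta^n\nu(c)|h|_\B+\int_c|h|\dd\nu\Big).
\end{equation}

Let $\tau:Y\to\{1,2,\dots\}$ be constant on the elements of $\alpha$, with finite mean $\bar\tau$. The \emph{tower} is $A=\{(y,l):0\le l<\tau(y)\}$, with measure $\mu=\nu/\bar\tau$ on each level. The map $T$ sends $(y,l)$ to $(y,l+1)$, except that $T(y,\tau(y)-1)=(T_Yy,0)$. The extension is \emph{Markov} if each $F(\cdot,l)$ is constant on the elements of $\alpha$. We set
\[
 Z_l(y)=\sum_{j<l}F(y,j),\qquad D=\one_{\{\tau\ge2\}}\max_{0\le i,j\le\tau}|Z_i-Z_j|.
\]
Inducing on level $0$ gives the \emph{base extension}, namely the extension of $T_Y$ by $Z_\tau$. It is Markov, ergodic and recurrent.

\subsection{Balayage and potentials}

Let $\Lc$ be the transfer operator of $\widetilde T$. If $(\Id-\Lc)u=k$, we call $u$ a \emph{potential} of the \emph{charge} $k$. For $0<m(E)<\infty$, let $\Lc_E$ be the transfer operator of the map induced on $E$, and write $\Lc_\Sigma=\Lc_{[\Sigma]}$. Define
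\[
 \Hc_Ek=\one_E\sum_{n\ge0}(\Lc\one_{E^c})^nk,\qquad
 \widetilde h=\sum_{n\ge0}(\one_{E^c}\Lc)^n(\one_Eh).
\]
Thus $\Hc_Ek$ is the density of $k\,m$ pushed to its first entrance in $E$, at a time $\ge0$. We call $\widetilde h$ the \emph{harmonic extension} of $h$. The next lemma is a form of the balayage identity of~\cite{PT2}.

\begin{lemma}\label{lem:bal}
\begin{itemize}
\item[(i)] If $h$ is bounded on $E$, then $\inf h\le\widetilde h\le\sup h$, and $\widetilde h$ is a potential of $\one_E(\Id-\Lc_E)h$.
\item[(ii)] If $u$ is a bounded potential of $k\in L^1$, then $(\Id-\Lc_E)u_{|E}=\Hc_Ek$ and $\int k\dd m=0$.
\item[(iii)] Bounded potentials are unique up to constants. If $k$ vanishes outside $E$, a bounded potential of $k$ is the harmonic extension of its restriction to $E$.
\end{itemize}
\end{lemma}

\begin{proof}
Kac's formula states that the harmonic extension of $\one$ is $\one$. This gives the bounds in (i), and shows that $(\Lc\one_{E^c})^N\one$ decreases to $0$. We have $\Lc\widetilde h=\widetilde h$ outside $E$ and $\Lc\widetilde h=\Lc_Eh$ on $E$, which proves (i).

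For (ii), iterate $u=k+\Lc(\one_Eu)+\Lc(\one_{E^c}u)$ in its last term and restrict to $E$; then integrate. If $k=0$, it follows that $u$ is constant on $E$, by ergodicity of the induced map. As $E$ is arbitrary, this gives uniqueness. The last assertion follows from uniqueness, (i) and (ii).
\end{proof}

\begin{lemma}\label{lem:abel}
If $f\in\R_0^\Sigma$ has a potential $u\in L^\infty+L^1$, then the limit~\eqref{eq:Q} exists and equals $\int ug\dd m$.
\end{lemma}

\begin{proof}
The series in~\eqref{eq:Q} is
\[
 \sum_ns^n\int\Lc^nf\cdot g\dd m=\int ug\dd m-(1-s)\sum_ns^n\int\Lc^{n+1}u\cdot g\dd m .
\]
Write $u=u'+u''$, with $u'$ bounded and $u''$ integrable. As $s\to1$, each weak-$*$ cluster point of $(1-s)\sum s^n\Lc^{n+1}u'$ is invariant, hence constant, hence orthogonal to $g$. The averages $(1-s)\sum s^ng\circ\widetilde T^{n+1}$ are bounded and tend to $0$ almost everywhere by the ergodic theorem. So the contribution of $u''$ vanishes too.
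\end{proof}

For Gibbs-Markov maps, Lemmas~\ref{lem:bal} and~\ref{lem:abel} show that our $Q_\Sigma$ is the operator of~\cite{Th}, as proved in Proposition~5.1 there.

\subsection{An exact formula for the error}

Given $\phi\in\R^\Sigma$, let $\Phi(x)$ be the value of $\phi$ at the first site of $\Sigma$ visited by $x$, at a time $\ge0$. Let $\psi=\Phi-\Phi\circ\widetilde T$. This function vanishes outside $[\Sigma]$ and equals $\phi-\phi\circ T_\Sigma$ on $[\Sigma]$.

\begin{lemma}\label{lem:error}
Let $g=(\Id-P)\phi$. Then, for each $r\in\Sigma$,
\begin{equation}\label{eq:flux}
 \int_{[r]}\psi\dd m=g_r,\qquad\int_{[r]}|\psi|\dd m=\sum_qP_{rq}|\phi_r-\phi_q|\le\|g\|_1 .
\end{equation}
If $u\in L^\infty+L^1$ is a potential of $k\in L^1$, then
\begin{equation}\label{eq:dual}
 \int k\Phi\dd m=\int u\psi\dd m .
\end{equation}
If moreover $k=f\in\R_0^\Sigma$, then for arbitrary constants $c_r$,
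\begin{equation}\label{eq:error}
 \langle f,(G-Q)g\rangle=\sum_{r\in\Sigma}\int_{[r]}(u-c_r)(\psi-g_r)\dd m .
\end{equation}
\end{lemma}

\begin{proof}
The equalities in~\eqref{eq:flux} are the definition of $P$. Let $\chi=|\phi-\phi_r|$. By convexity, $(\Id-P)\chi\le|g|$. Since $(\Id-P)\chi$ has zero sum and $\chi_r=0$,
\[
 (P\chi)_r=\sum_{p\ne r}((\Id-P)\chi)_p\le\|g\|_1 .
\]
Equation~\eqref{eq:dual} is clear for integrable $u$. For bounded $u$, Lemma~\ref{lem:bal} gives
\[
 \int k\Phi=\int_{[\Sigma]}\Hc_{[\Sigma]}k\cdot\phi=\int_{[\Sigma]}(\Id-\Lc_\Sigma)u\cdot\phi=\int u\psi .
\]
Finally, $\int f\Phi=\langle f,\phi\rangle=\langle f,Gg\rangle$. Subtracting Lemma~\ref{lem:abel} and using~\eqref{eq:flux} gives~\eqref{eq:error}.
\end{proof}

We shall also use the Dirichlet form
\[
 \E(\phi):=\langle\phi,(\Id-P)\phi\rangle=\frac12\sum_{p,q}P_{pq}(\phi_p-\phi_q)^2\le2\eps(\Sigma)\|\phi\|_2^2 .
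\]

\section{The Gibbs-Markov case}\label{sec:GM}

In this section and the next, $\tau\equiv1$, so that $(A,\mu,T)=(Y,\nu,T_Y)$. The operator $\Lc_\Sigma^n$ is a sum of operators $h\mapsto L^{|c|}(h\one_c)$ over cylinders of length $|c|\ge n$. By~\eqref{eq:cyl},
\begin{equation}\label{eq:LY}
 \|(\Lc_\Sigma^nu)_r\|_\B\le C\theta^n\sum_sP^{(n)}_{sr}|u_s|_\B+C\int_{T_\Sigma^{-n}[r]}|u|\dd m,
\end{equation}
where $P^{(n)}_{sr}=m([s]\cap T_\Sigma^{-n}[r])$ is bi-stochastic. By Hennion's theorem and ergodicity, $\Id-\Lc_\Sigma$ is invertible on the functions of $\B^\Sigma$ with zero integral (compare~\cite[Proposition~A.8]{Th}). By harmonic extension, every finitely supported charge with components in $\B$ and zero integral has a bounded potential.

Let $T_0$ be the map induced on a single site, $\varphi_0$ its return time and $L_0$ its transfer operator. By translation invariance, they do not depend on the site.

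\subsection{Oscillation inside a site}

\begin{lemma}\label{lem:osc}
Let $u$ be a bounded potential of a charge $k$ with $\|k\|:=\sum_r\|k_r\|_\B<\infty$. Then $\|u_r-\int u_r\dd\mu\|_\B\le C\|k\|$ for all $r\in\Z^d$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bal}, $(\Id-L_0)u_r=\Hc_{[r]}k$. For each $s\neq r$, the cylinders describing a first passage from $[s]$ to $[r]$ are disjoint. So $\|\Hc_{[r]}k\|_\B\le C\|k\|$ by~\eqref{eq:cyl}. Now invert $\Id-L_0$; its bounded invariant functions are the constants.
\end{proof}

Fix $f\in\R_0^\Sigma$ and a bounded potential $u$ of $f$. For $r\in\Sigma$, put $v_r=\int u_r\dd\mu$ and $w_r=u_r-v_r$. We normalize $u$ so that $v\in\R_0^\Sigma$. Then $\langle f,Qg\rangle=\langle v,g\rangle$, and~\eqref{eq:dual} reads
\begin{equation}\label{eq:schur}
 \langle f,\phi\rangle=\langle v,(\Id-P)\phi\rangle+\int_{[\Sigma]}w\psi\dd m\qquad(\phi\in\R^\Sigma).
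\end{equation}
Taking $\phi=Gg$, Lemma~\ref{lem:osc} and~\eqref{eq:flux} already prove Theorem~\ref{thm:GM}(c).

\subsection{Energy estimates}

Write $\eps=\eps(\Sigma)$, and set
\[
 N^2=\sum_{r\in\Sigma}\|w_r\|_\B^2,\qquad\Delta=\|u-u\circ T_\Sigma\|_{L^2([\Sigma])}.
\]
On $[\Sigma]$ we have $f=(\Id-\Lc_\Sigma)u=\Lc_\Sigma(u\circ T_\Sigma-u)$. Hence
\begin{equation}\label{eq:energy}
 \Delta^2=2\int fu\dd m=2\langle f,Qf\rangle,\qquad\|f\|_2\le\Delta .
\end{equation}
In particular $Q$ is invertible.

\begin{lemma}\label{lem:energy}
We have $C^{-1}\Delta^2\le\E(v)\le C\Delta^2$ and $N^2\le C\eps\,\E(v)$.
\end{lemma}

\begin{proof}
\textbf{First step: $N\le C\Delta$.} On $[r]$,
\[
 w_r=\Lc_\Sigma^n(u-v_r)+\sum_{j<n}\Lc_\Sigma^jf,\qquad
 \int_{T_\Sigma^{-n}[r]}|u-v_r|\le\int_{T_\Sigma^{-n}[r]}|u-u\circ T_\Sigma^n|+\|w_r\|_{L^1}.
\]
Apply~\eqref{eq:LY} and take the $\ell^2$ norm in $r$. Bi-stochastic matrices contract $\ell^2$, the sets $T_\Sigma^{-n}[r]$ are disjoint and have measure $1$, and $\|u-u\circ T_\Sigma^n\|_{L^2}\le n\Delta$. With~\eqref{eq:energy}, we get $N\le C(\theta^nN+n\Delta+\|w\|_{L^2})$. Fixing $n$ large gives
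\begin{equation}\label{eq:N}
 N\le C(\Delta+\|w\|_{L^2}).
\end{equation}

For each $\delta>0$ there is $n$ such that every $h\in\B$ with zero mean satisfies
\[
 \|h\|_{L^2}\le\delta\|h\|_\B+n\|(h-h\circ T_0)\one_{\{\varphi_0\le n\}}\|_{L^2}.
\]
Otherwise, counterexamples $h_n$ of $L^2$ norm $1$ would be bounded in $\B$. They would accumulate in $L^2$ on a non-zero $T_0$-invariant function with zero mean, against ergodicity.

If $\varphi_0(x)\le n$, then $(T_0x,r)=T_\Sigma^j(x,r)$ for some $j\le n$. Therefore
\[
 \sum_{r\in\Sigma}\|(w_r-w_r\circ T_0)\one_{\{\varphi_0\le n\}}\|_{L^2}^2\le\sum_{j\le n}\|u-u\circ T_\Sigma^j\|_{L^2}^2\le n^3\Delta^2 .
\]
So $\|w\|_{L^2}\le\delta N+C_\delta\Delta$. For $\delta$ small, \eqref{eq:N} gives $N\le C\Delta$.

\step{Second step: comparison of the energies.} We have $\sqrt{2\E(v)}=\|v-v\circ T_\Sigma\|_{L^2}\le\Delta+2N\le C\Delta$. For any $\phi$, two applications of the Cauchy-Schwarz inequality give
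\begin{equation}\label{eq:CS}
 \Big|\int w\psi\dd m\Big|\le\sum_r\|w_r\|_\infty\sum_{q\ne r}P_{rq}|\phi_r-\phi_q|\le N\sqrt{2\eps\E(\phi)} .
\end{equation}
With $\phi=v$, Equation~\eqref{eq:schur} yields $\Delta^2/2\le\E(v)+C\Delta\sqrt{\E(v)}$. Hence $\Delta^2\le C\E(v)$.

\step{Third step: gain of a factor $\eps$.} Let $O_r=\{x:T_\Sigma(x,r)\notin[r]\}$. This set has measure at most $\eps$ and is a union of cylinders of first return to $[r]$. Outside $O_r$, the maps $T_\Sigma$ and $T_0$ agree. The equation for $u-v_r$ on $[r]$ is thus
\[
 (\Id-L_0)w_r=f_r-L_0(w_r\one_{O_r})+\sum_{s\ne r}\Big(\Lc_\Sigma\big((w_s+v_s-v_r)\one_{[s]}\big)\Big)_r .
\]
The right-hand side has zero mean, so the constant $f_r$ is bounded by the norm of the other terms. By~\eqref{eq:cyl},
\[
 \|w_r\|_\B\le C\Big(\eps\|w_r\|_\B+\sum_{s\ne r}P_{sr}\|w_s\|_\B+\sum_{s\ne r}P_{sr}|v_s-v_r|\Big).
\]
The off-diagonal part of $P$ has row and column sums at most $\eps$, hence $\ell^2$ norm at most $\eps$. It follows that $N\le C(\eps N+\sqrt{\eps\E(v)})$. By the first two steps, $N\le C\sqrt{\E(v)}$. Inserting this on the right concludes the proof, since $\eps\le1$.
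\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:GM}]
For $\phi\in\R_0^\Sigma$ we have $\langle f,\phi\rangle=\langle v,Q^{-1}\phi\rangle$, and $v$ ranges over $\R_0^\Sigma$ as $f$ does. By~\eqref{eq:schur}, \eqref{eq:CS} and Lemma~\ref{lem:energy},
\[
 |\langle v,(Q^{-1}-(\Id-P))\phi\rangle|\le C\eps\sqrt{\E(v)\E(\phi)}\le2C\eps^2\|v\|_2\|\phi\|_2 .
\]
This is (a). With $\phi=Gg$, the first inequality gives
\[
 |\langle f,(G-Q)g\rangle|\le C\eps\langle f,Qf\rangle^{1/2}\langle g,Gg\rangle^{1/2}.
\]
Taking $f=g$ shows that the two quadratic forms are comparable, and (b) follows.
\end{proof}

\section{Potentials on the whole lattice}\label{sec:lattice}

\subsection{The resistance}

Let $\varrho(z)$ be $1$ plus the oscillation $\sup-\inf$ of a bounded potential of $f=\delta_0-\delta_z$. The function $\varrho$ is even and subadditive. The extrema are those on $[\{0,z\}]$, by Lemma~\ref{lem:bal}. So Lemma~\ref{lem:osc} gives
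\begin{equation}\label{eq:res0}
 \varrho(z)=\langle f,Qf\rangle+O(1).
\end{equation}
For $z\ne0$, we have $\langle f,Qf\rangle\ge1$ by~\eqref{eq:energy}, and this number does not depend on $\Sigma$. By Theorem~\ref{thm:GM}(b),
\begin{equation}\label{eq:res}
 C^{-1}\varrho(z)\le\langle f,G_\Sigma f\rangle\le C\varrho(z)\qquad\text{for every finite }\Sigma\ni0,z .
\end{equation}
For $\Sigma=\{0,z\}$, the middle term is $1/P_{\Sigma,0z}$.

Let $\K$ be the space of charges with $\|k\|_\varrho:=\sum_r\varrho(r)\|k_r\|_\B<\infty$, and $\K_0$ the subspace of those with zero integral. For a potential $U$, we write $V(r)=\int U_r\dd\mu$.

\begin{lemma}\label{lem:res}
\begin{itemize}
\item[(i)] We have $\varrho(z)\le C\rho(|z|)$ and $\int\varrho(F)\dd\mu<\infty$.
\item[(ii)] A bounded potential $U$ of $k$ satisfies $\|U_r-V(r')\|_\B\le C\|k\|\varrho(r-r')$.
\item[(iii)] Each $k\in\K_0$ has a bounded potential $U^k$ with $V(0)=0$, and $\osc U^k\le C\|k\|_\varrho$.
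\end{itemize}
\end{lemma}

\begin{proof}
(i) Subadditivity gives $\varrho(z)\le C(1+|z|)$. For the other bounds we compare with the symmetrized network, as is usual for non-reversible chains~\cite{GL}. Let $\Sigma$ be a box and $R_\Sigma(p,q)=\sup_\chi(\chi_p-\chi_q)^2/\E(\chi)$. This is the effective resistance for the conductances $c_{pq}=(P_{pq}+P_{qp})/2$. If $f=\delta_p-\delta_q$ and $\phi=Gf$, then $\langle f,Gf\rangle=\phi_p-\phi_q=\E(\phi)$. So~\eqref{eq:res} gives
\[
 \varrho(q-p)\le CR_\Sigma(p,q)\qquad(p\neq q).
\]
Foster's theorem (see~\cite{LP}) states that $\sum_{\{p,q\}}c_{pq}R_\Sigma(p,q)=|\Sigma|-1$. Since $P_{pq}\ge\mu(F=q-p)$, we get
\[
 \sum_{p\ne q\in\Sigma}\mu(F=q-p)\varrho(q-p)\le C|\Sigma| .
\]
Dividing by $|\Sigma|$ and letting the box grow proves that $\varrho(F)$ is integrable.

For each unit vector $e\in\Z^d$, there is $n$ with $\mu(S_nF=e)>0$. If $r,r+e\in\Sigma$ and $S_nF(x)=e$, then $T_\Sigma^j(x,r)\in[r+e]$ for some $j\le n$. Hence
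\[
 \mu(S_nF=e)\sum_{r,r+e\in\Sigma}(\chi_r-\chi_{r+e})^2\le\sum_{j\le n}\|\chi-\chi\circ T_\Sigma^j\|_{L^2}^2\le2n^3\E(\chi).
\]
So $R_\Sigma$ is at most $C$ times the nearest neighbour resistance of the box. As the box grows, the latter tends to the resistance of $\Z^d$, which is $O(\ln(2+|z|))$ between $0$ and $z$ when $d\ge2$.

(ii) Let $r\ne r'$, and apply~\eqref{eq:dual} with $\Sigma=\{r,r'\}$ and $\phi=\delta_r$. Then $\psi$ equals $1$ on a subset of $[r]$ and $-1$ on a subset of $[r']$, both of measure $P_{rr'}$, and vanishes elsewhere. By Lemma~\ref{lem:osc}, $P_{rr'}|V(r)-V(r')|\le\|k\|+CP_{rr'}\|k\|$. Conclude with~\eqref{eq:res} and Lemma~\ref{lem:osc}.

(iii) By (ii) and Lemma~\ref{lem:bal}, the charge $k_r\one_{[r]}-(\int k_r\dd\mu)\one_{[0]}$ has a potential with $V(0)=0$ and oscillation at most $C\|k_r\|_\B\varrho(r)$. Sum over $r$.
\end{proof}

\subsection{Behaviour at infinity}

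The next lemma replaces the asymptotic flatness of the potential kernel of a random walk~\cite{Sp}. Its proof is an argument of Choquet-Deny type.

\begin{lemma}\label{lem:infinity}
Assume that $\varrho(z)=o(|z|)$.
\begin{itemize}
\item[(i)] For $k\in\K$ and $r\in\Z^d$, we have $\|U_r^{\sigma_pk-\sigma_qk}\|_\B\to0$ as $|p|,|q|\to\infty$.
\item[(ii)] For $k\in\K_0$, there is a constant $\ell$ such that $\|U_r^k-\ell\|_\infty\to0$ as $|r|\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take sequences $|p_n|,|q_n|\to\infty$. Let $k^n=\sigma_{p_n}k-\sigma_{q_n}k$ and $U^n=U^{k^n}$. The norms $\|k^n\|$ are bounded, and $\|k_r^n\|_\B\to0$ for each $r$. By Lemma~\ref{lem:res}(ii),
\[
 |U_r^n|_\B\le C_k,\qquad\|U_r^n\|_\infty\le C_k\varrho(r),\qquad\|U^n-\sigma_eU^n\|_\infty\le C_k
\]
for unit vectors $e$. Along a subsequence, $U^n$ converges in $L^2$ on every site, to some $U$. Since $\varrho(F)$ is integrable, dominated convergence applies to
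\[
 (\Lc U^n)_r=\sum_zL(\one_{\{F=z\}}U^n_{r-z}),
\]
and gives $\Lc U=U$. Each $U-\sigma_eU$ is bounded and invariant, hence constant. This constant is $0$ because $U$ grows sublinearly. So $U$ is translation invariant, hence bounded, hence constant. It vanishes, as $V(0)=0$.

To get convergence in $\B$, write $U^n=\Lc^jU^n+\sum_{i<j}\Lc^ik^n$. By~\eqref{eq:cyl},
\[
 \|U_r^n\|_\B\le C_k\theta^j+C\sum_z\int_{\{S_jF=z\}}|U^n_{r-z}|\dd\mu+C\sum_{i<j}\sum_z\mu(S_iF=z)\|k^n_{r-z}\|_\B .
\]
Both sums tend to $0$ along the subsequence by dominated convergence, since $\varrho(S_jF)$ is integrable. Let $j\to\infty$. The sequences being arbitrary, (i) follows.

(ii) By Lemma~\ref{lem:res}(iii), the charges with this property form a closed subspace $\mathcal C$ of $\K_0$. We first show that $k-\sigma_zk\in\mathcal C$ for $k\in\K$. Let $U=U^{k-\sigma_zk}$. Applying (i) to $\sigma_{-r}k-\sigma_{z-r}k$ shows that $U_r-V(r)\to0$ in $\B$.

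Given $r,r'$, let $U'=U^{\sigma_{-r}k-\sigma_{-r'}k}$. The functions $\sigma_{-r}U-\sigma_{-r'}U$ and $U'-\sigma_zU'$ are bounded potentials of the same charge. Their averages over large boxes tend to $0$, so they are equal. Thus $U_r-U_{r'}=U'_0-U'_{-z}$, which tends to $0$ as $|r|,|r'|\to\infty$ by (i). This proves the claim.

Consequently, $\mathcal C$ contains every $k\in\K$ with $\sum_rk_r=0$. Indeed, such a charge is the sum of the series $\sum_r(k_r\one_{[r]}-k_r\one_{[0]})$, which converges in $\K$.

For general $k\in\K_0$, solve $(\Id-L)h=\sum_rk_r$ in $\B$; this is possible since $L$ is quasi-compact and $T$ is ergodic. The charge $k'=(\Id-\Lc)(h\one_{[0]})$ lies in $\K_0$, because $\varrho(F)$ is integrable. It lies in $\mathcal C$, because its potential has finite support. Finally $\sum_rk'_r=(\Id-L)h$, so $k-k'\in\mathcal C$.
\end{proof}

\section{From the base to the tower}\label{sec:tower}

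We now assume (H$_1$) and prove Theorem~\ref{thm:tower}. The objects $\varrho$, $\K$, $U^k$ refer to the base extension, with measure $\nu$ on each site. Fix $f,g\in\R_0^\Sigma$ with $\|f\|_1,\|g\|_1\le1$, and let $\phi=Gg$.

\subsection{Construction of the potential}

A bounded function $U$ on $Y\times\Z^d$ lifts to $U^\flat(y,l,r)=U(y,r-Z_l(y))$. The charge of $U^\flat$ is that of $U$ on level $0$, and vanishes on the other levels. Define also
\[
 u^\sharp(y,l,r)=\sum_{j=1}^lf(r-Z_l+Z_j).
\]
This function is integrable, since $\tau\in L^2$. The difference $b=f-(\Id-\Lc)u^\sharp$ vanishes outside level $0$, where
\[
 b=\sum_pf_p\,\sigma_pb^0,\qquad b_z^0=\one_{\{z=0\}}+L\big(\#\{1\le j<\tau:Z_\tau-Z_j=z\}\big).
\]
The charge $b^0$ has total mass $\bar\tau$. By~\eqref{eq:cyl} and Lemma~\ref{lem:res}(i), $\|b^0\|_\varrho\le C\int\tau\rho(D)\dd\nu<\infty$. So $b\in\K_0$ and $\|b\|\le C$. With $U=U^b$, the function
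\[
 u=U^\flat+u^\sharp\in L^\infty+L^1
\]
is a potential of $f$. By Lemma~\ref{lem:abel}, $Q$ exists.

By Lemma~\ref{lem:res}, $|U^\flat(y,l,r)-V(r)|\le C\rho(D(y))$. Integrating against $g$ gives
\begin{equation}\label{eq:QV}
 \langle f,Qg\rangle=\langle V,g\rangle+O(1).
\end{equation}
Let $U'$ be a potential of $\bar\tau f$ in the base extension. The charge of $U-U'$ is $\sum_pf_p\sigma_p(b^0-\bar\tau\delta_0)$, so $\osc(U-U')\le C$. If $Q^Y$ is the potential matrix of the base extension, we deduce that
\begin{equation}\label{eq:QY}
 \|Q-\bar\tau Q^Y\|_*\le C .
\end{equation}
The oscillation of $U'$ is that on $Y\times\Sigma$. By Lemma~\ref{lem:osc} and~\eqref{eq:QV}, it is at most $C(1+\|Q\|_*)$. Therefore
\begin{equation}\label{eq:W}
 |U^\flat(y,l,r)-V(r)|\le CW(y),\qquad W:=\min\{\rho(D),1+\|Q\|_*\}.
\end{equation}

\subsection{Flux through a column}

\begin{lemma}\label{lem:column}
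Let $a\in\alpha$ with $\tau\ge2$ on $a$. Let $r\in\Sigma$ and $0\le l<j\le\tau$. Then
\[
 \int_a\big|\phi_r-\Phi\big(\widetilde T^{j-l}(y,l,r)\big)\big|\dd\nu(y)\le C|\Sigma|\,\nu(a)\rho(D).
\]
\end{lemma}

\begin{proof}
Let $\Phi',\psi'$ be associated with $\phi'=|\phi-\phi_r|$. Then $\Phi'=|\Phi-\phi_r|$ vanishes on $[r]$, and $\|\psi'\|_{L^1}\le\|\psi\|_{L^1}\le|\Sigma|$ by~\eqref{eq:flux}. The base charge $\delta_{r+z}-\delta_r$ has a potential bounded by $\varrho(z)$. Applying~\eqref{eq:dual} to its lift gives
\begin{equation}\label{eq:Phi}
 \int_Y|\Phi(y,0,r+z)-\phi_r|\dd\nu(y)\le C|\Sigma|\rho(|z|).
\end{equation}
In particular, $|\phi_s-\phi_r|\le C|\Sigma|\rho(|s-r|)$ for $s\in\Sigma$.

The path followed in the column is the same for all $y\in a$. If it meets $\Sigma$ at some level in $[j,\tau)$, the integrand is $|\phi_r-\phi_s|$ for some $s\in\Sigma$ with $|s-r|\le D$. Otherwise the integrand is $|\phi_r-\Phi(T_Yy,0,r+Z_\tau-Z_l)|$, and we use~\eqref{eq:Phi} together with $L\one_a\le C\nu(a)$.
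\end{proof}

Taking $j=l+1$ and summing over the levels, the column $\Omega_a$ over $a$ satisfies
\begin{equation}\label{eq:psicol}
 \int_{\Omega_a\times\{r\}}|\psi|\dd m\le C|\Sigma|\,\nu(a)\tau\rho(D).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Partition $A$ into the columns $\Omega_a$ of height at least $2$ and the union $\Omega_*$ of the columns of height $1$. By~\eqref{eq:error},
\begin{equation}\label{eq:I}
 \langle f,(G-Q)g\rangle=\sum_\Omega I_\Omega,\qquad I_\Omega:=\sum_{r\in\Sigma}\int_{\Omega\times\{r\}}(u-V(r))(\psi-g_r)\dd m .
\end{equation}
On $\Omega_*$ we have $u^\sharp=0$ and $W=1$, so $|I_{\Omega_*}|\le C|\Sigma|$.

On $\Omega_a$, the term $u^\sharp g$ contributes at most $\nu(a)\tau^2$. The term containing $U^\flat-V(r)$ contributes at most $C|\Sigma|^2\nu(a)\tau\rho(D)W$, by~\eqref{eq:W} and~\eqref{eq:psicol}. The remaining term telescopes along the column:
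\[
 \sum_{r\in\Z^d}\sum_{l<\tau}(u^\sharp\psi)(y,l,r)=\sum_pf_p\sum_{l=1}^{\tau-1}\Big(\phi_p-\Phi\big(\widetilde T^{\tau-l}(y,l,p)\big)\Big).
\]
By Lemma~\ref{lem:column}, it contributes at most $C|\Sigma|\nu(a)\tau\rho(D)$. Altogether,
\begin{equation}\label{eq:Ia}
 |I_{\Omega_a}|\le C|\Sigma|^2\nu(a)\big(\tau^2+\tau\rho(D)W\big).
\end{equation}
Summing over $a$ proves the inequality of the theorem, since $\int\tau^2\dd\nu$ is a constant and $\int\tau\rho(D)W\dd\nu\ge1$. The consequence under (H$_2$) is immediate.

\step{The equivalence~\eqref{eq:Th}.} Fix the cardinality. By dominated convergence, for each $\delta>0$ we have $\|G-Q\|_*\le\delta\|Q\|_*+C_\delta$. So $\eta Q$ converges if and only if $\eta G$ does, and the limits agree.

If $\eta^{-1}(\Id-P)\to R$ with $R$ irreducible, then $\eta G$ converges to the inverse $S$ of $R$ on $\R_0^\Sigma$. This inverse is irreducible, since $\langle R\chi,\chi\rangle>0$ for non-constant $\chi$.

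Conversely, let $\eta G\to S$ with $S$ irreducible. For $f=\delta_p-\delta_q$, Equation~\eqref{eq:flux} gives $P_{pq}\langle f,Gf\rangle\le2$. So $\eta^{-1}(\Id-P)$ is bounded. Any cluster point $R$ satisfies $RS=\Id$ on $\R_0^\Sigma$ and $R\one=0$, so it is unique. Its kernel consists of the constants. As its rows and columns sum to $0$ and its off-diagonal entries are non-positive, it is irreducible.
\end{proof}

\section{The constant term}\label{sec:kappa}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
We keep the notation of Section~\ref{sec:tower}. We have $\varrho(z)=o(|z|)$: use Lemma~\ref{lem:res}(i) if $d\ge2$, and~\eqref{eq:res0} and~\eqref{eq:QY} if $d=1$. Below, $|\Sigma|$ is fixed, and $o(1)$ refers to $\sep(\Sigma)\to\infty$, uniformly in $\Sigma$, $f$ and $g$.

Under (H$_2$), the bounds~\eqref{eq:Ia} are summable uniformly in $\Sigma$. It is thus enough to prove that, for each fixed piece $\Omega$ in~\eqref{eq:I},
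\begin{equation}\label{eq:goal}
 I_\Omega=\kappa_\Omega\langle f,g\rangle+o(1),
\end{equation}
with $\kappa_\Omega$ independent of $|\Sigma|$. Indeed, \eqref{eq:Ia} for two sites then shows that $\kappa=\sum_\Omega\kappa_\Omega$ converges.

\step{Limit of the potential.} By Lemma~\ref{lem:infinity}(i), for each $z$ the family $U_z^{\sigma_pb^0-b^0}$ is Cauchy in $\B$ as $|p|\to\infty$. Call its limit $-\mathfrak a_z$. For $r\in\Sigma$, we have $\sigma_{-r}b=\sum_{p\ne r}f_p(\sigma_{p-r}b^0-b^0)$ and $\sum_{p\ne r}f_p=-f_r$. Hence $U_{r+z}-V(r)=f_r\mathfrak a_z+o(1)$ in $\B$. Define
\[
 h(y,l)=\mathfrak a_{-Z_l(y)}(y)+\#\{1\le j\le l:Z_j=Z_l\}\quad\text{on }\Omega,
\]
and $h=0$ on the rest of $A$. Then $u-V(r)=f_rh+o(1)$ uniformly on $\Omega\times\{r\}$. Since $\psi-g$ is bounded in $L^1$,
\begin{equation}\label{eq:Ih}
 I_\Omega=\sum_rf_r\Big(\int_{[r]}h\psi\dd m-g_r\int h\dd\mu\Big)+o(1).
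\end{equation}
The function $h$ is supported on finitely many levels, and each $h(\cdot,l)$ belongs to $\B$.

\step{The harmonic extension of $h$.} View $h$ as a function on $[0]$. Let $\widetilde h$ be its harmonic extension, and $H$ the restriction of $\widetilde h$ to level $0$. We claim that $H_r$ tends uniformly to a constant as $|r|\to\infty$.

For $r\ne0$, the function $H_r$ is a sum of terms $L^{|c|}(h(\cdot,l)\one_c)$. The pairs $(l,c)$ describe the orbits going from level $l$ of $[0]$ to level $0$ of $[r]$ without returning to $[0]$. The harmonic extension of $\one$ is $\one$, so the measures $\nu(c)$ add up to $1$. By~\eqref{eq:cyl}, $\sup_r\|H_r\|_\B<\infty$.

Let $k$ be the charge of $H$ in the base extension. Along an orbit, $\widetilde h$ is unchanged when climbing one level, unless the new site is $0$. So, for $r\ne0$, a column contributes to $k_r$ only if $Z_\tau-Z_j=r$ for some $1\le j<\tau$. By~\eqref{eq:cyl}, $\|k_r\|_\B\le C_h\int b_r^0\dd\nu$. Thus $k\in\K$, and $k\in\K_0$ by Lemma~\ref{lem:bal}(ii). Lemma~\ref{lem:infinity}(ii) proves the claim; call the limit $\ell$.

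If $|s|>D(y)$, then $\widetilde h(y,l,s)=H(y,s-Z_l)$. So $\widetilde h(\cdot,s)\to\ell$ uniformly on $\Omega_*$ and on each single column. Moreover $\widetilde h$ is bounded, and the bounds~\eqref{eq:psicol} are summable. With~\eqref{eq:flux}, we obtain
\[
 \int_{[s]}\sigma_r\widetilde h\cdot\psi\dd m=\ell g_s+o(1)\qquad\text{for }s\ne r\text{ in }\Sigma .
\]

\step{Limit of the flux.} The charge of $\sigma_r\widetilde h$ has zero integral and is supported on $[r]$, where $\Phi$ is constant. By~\eqref{eq:dual}, $\int\sigma_r\widetilde h\cdot\psi\dd m=0$. Hence
\[
 \int_{[r]}h\psi\dd m=-\ell\sum_{s\ne r}g_s+o(1)=\ell g_r+o(1).
\]
Inserting this in~\eqref{eq:Ih} gives~\eqref{eq:goal}, with $\kappa_\Omega=\ell-\int h\dd\mu$.
\end{proof}

\section{Applications and sharpness}\label{sec:examples}

\subsection{The Lorentz gas}

The scatterers are convex, with disjoint closures and $C^3$ boundaries of non-zero curvature. The system $(A,\mu,T)$ is the collision map of the quotient billiard, and $F\in L^1(\mu)$ is the change of cell. We use the following known results.

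\begin{itemize}
\item The billiard has a Young tower with exponential tails~\cite{Yo,Ch}. The lift of $F$ descends to the one-sided tower and is constant on its partition elements~\cite{SV1,SV2}; see the summary in~\cite[Section~2]{MPT}. The cocycle is recurrent, and it is aperiodic on the tower~\cite{SV1,SV2}.
\item For some $\theta<1$, the characteristic function $\int e^{i\langle\xi,S_nF\rangle}\dd\mu$ equals $c_\xi\lambda_\xi^n+O(\theta^n)$ on a neighbourhood of $0$ in the torus, and is $O(\theta^n)$ outside it. In finite horizon (\cite{SV1}; see also~\cite[Section~2]{PT3}), for some $\iota>0$,
\[
 c_\xi=1+O(|\xi|),\qquad1-\lambda_\xi=\tfrac12\langle\xi,\Cov\xi\rangle+O(|\xi|^{2+\iota}),
\]
with $\Cov$ positive definite. With two non-parallel corridors~\cite{SV2}, there is a positive definite matrix $\Gamma$ such that, as $\xi\to0$,
\begin{equation}\label{eq:infinite}
 c_\xi\to1,\qquad1-\lambda_\xi\sim\langle\xi,\Gamma\xi\rangle\ln(1/|\xi|).
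\end{equation}
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:Lorentz}]
The matrices $P_\Sigma$ and $Q_\Sigma$ depend only on the law of $(S_nF)_{n\ge0}$, so we may work on the one-sided tower. Its base extension is irreducible by aperiodicity, and it is recurrent. It is therefore ergodic, as is any irreducible conservative Markov map with bounded distortion~\cite{ADU}. We have $\int D\dd\nu\le\bar\tau\int|F|\dd\mu<\infty$, and $\tau$ has all moments. So (H$_2$) holds by the Cauchy-Schwarz inequality, and Theorem~\ref{thm:kappa} applies.

We compute $Q$ by the usual Fourier method, as in~\cite{Sp,PT1,Th}. Let
\[
 K_s(\xi)=\sum_ns^n\int e^{i\langle\xi,S_nF\rangle}\dd\mu,\qquad K=\lim_{s\to1^-}K_s .
\]
Then $|K_s(\xi)|\le C|\xi|^{-2}$, and $K(\xi)=c_\xi/(1-\lambda_\xi)+O(1)$ near $0$. Fourier inversion and dominated convergence give
\[
 \langle f,Qg\rangle=-\sum_{p\ne q}f_pg_q\,a(q-p),\qquad
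 a(z)=\frac1{(2\pi)^2}\int_{[-\pi,\pi]^2}\big(1-e^{-i\langle\xi,z\rangle}\big)K(\xi)\dd\xi .
\]

In finite horizon, $K(\xi)-2/\langle\xi,\Cov\xi\rangle$ is integrable. We use the Riemann-Lebesgue lemma, then polar coordinates on a small ellipse. With $J_0$ the Bessel function, which is $O(r^{-1/2})$,
\[
 a(z)=\frac1c\int_0^{\delta|\Cov^{-1/2}z|}\frac{1-J_0(r)}r\dd r+\gamma_1+o(1)=\frac1c\ln|\Cov^{-1/2}z|+\gamma_2+o(1)
\]
for constants $\gamma_1,\gamma_2$. Since $\sum_{p\ne q}f_pg_q=-\langle f,g\rangle$, Theorem~\ref{thm:kappa} gives, on $\R_0^n$,
\[
 G_{\Sigma_t}=c^{-1}\big((\ln t+\beta)\Id-\Pi M\big)+o(1),\qquad\beta=c(\gamma_2+\kappa).
\]
Inverting this yields the first expansion.

In infinite horizon, replace $K$ by its equivalent from~\eqref{eq:infinite}. Since $|1-e^{-i\langle\xi,z\rangle}|\le\min\{2,|\xi||z|\}$, this changes $a(z)$ by $o(\ln\ln|z|)$. Therefore
\[
 a(z)\sim\frac1{2\pi\sqrt{\det\Gamma}}\int_0^\delta\frac{1-J_0(r|\Gamma^{-1/2}z|)}{r\ln(1/r)}\dd r\sim\frac{\ln\ln|z|}{2\pi\sqrt{\det\Gamma}} .
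\]
So $G_{\Sigma_t}\sim(2\pi\sqrt{\det\Gamma})^{-1}\ln\ln t\cdot\Id$, and we invert again.
\end{proof}

\subsection{Sharpness of the estimates}

In the examples, $K$ has the same meaning as above, so that $\langle f,Qf\rangle=(2\pi)^{-d}\int|\hat f|^2K\dd\xi$.

\begin{example}[Persistent walk]\label{ex:persistent}
Take steps $\pm1$ on $\Z$, each repeating the previous one with probability $1/(1+\gamma)$, where $\gamma>0$ and $\gamma\ne1$. This is a Markov extension of a two-state Markov shift. Its $2\times2$ twisted matrix gives
\[
 K(\xi)=\frac\gamma{1-\cos\xi}+\frac{1-\gamma}2 .
\]
Let $\Sigma=\{0,t,\dots,(n-1)t\}$ and $f=\delta_0-\delta_{(n-1)t}$. Then $\langle f,Qf\rangle=2\gamma(n-1)t+1-\gamma$. By a gambler's ruin computation, $P_{pq}^{-1}=2(1+(t-1)\gamma)$ for consecutive sites, and there are no other transitions between distinct sites. Adding resistances in series,
\[
 \langle f,(G-Q)f\rangle=(2n-3)(1-\gamma).
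\]
As $\eps(\Sigma)\asymp1/t$, the orders in Theorem~\ref{thm:GM}(b) and (c) are attained for every $n$. The order in (a) is attained for $n=2$. The dependence on $n$ also shows that Theorem~\ref{thm:kappa} fails without its assumption for $d=1$.
\end{example}

\begin{example}[A non-zero constant]
Let a simple random walk on $\Z^2$ pause once before each step, so that $\tau\equiv2$. If $G^\circ$ is the matrix of the walk without pauses, then $G=2G^\circ$ and $Q=2G^\circ-\frac12\Id$. So $\kappa=1/2$.
\end{example}

\begin{example}[The moment conditions]\label{ex:moments}
Let $d\in\{1,2\}$. If a simple random walk makes its steps at the times of an independent renewal process with gaps $\tau\in L^1\setminus L^2$, then $D$ is bounded. The times before the first step contribute $\|f\|_2^2\int\tau(\tau+1)\dd\nu/(2\bar\tau)=\infty$ to $\langle f,Qf\rangle$, and the other times contribute a bounded amount. So $Q$ does not exist.

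Now consider independent columns of two kinds, each with probability $1/2$. A column of height $1$ carries a simple random walk step. A column of height $2$ carries the jumps $\zeta$ and $-\zeta$, where $\zeta\ne0$ has law $\varpi$. The base extension is a lazy simple random walk, whose steps have characteristic function $\chi$, and
\[
 K=\frac13+\frac23\cdot\frac{|1+\hat\varpi/2|^2}{1-\chi}.
\]
For $\Sigma=\{0,z\}$ and $f=\delta_0-\delta_z$, it follows that $\langle f,Qf\rangle\asymp\rho(|z|)$, whatever $\varpi$ is. Let $p_z\asymp1/\rho(|z|)$ be the probability that the base walk reaches $z$ before returning to $0$. An excursion from level $0$ of $[0]$ visits $[z]$ with probability at least $p_z+\varpi(z)/2$. By Kac's formula,
\[
 \langle f,Gf\rangle=\frac1{P_{0z}}\le\frac{\bar\tau}{p_z+\varpi(z)/2}.
\]

Given $\omega=o(\rho)$, choose a sparse sequence $(z_j)$ with $\varpi(z_j)=j/\rho(|z_j|)$, and put the remaining mass on one point, so that $\omega(D)$ is integrable. Then $\langle f,Gf\rangle=o(\langle f,Qf\rangle)$ along $(z_j)$, and~\eqref{eq:Th} fails.

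Given $\omega=o(\rho^2)$, choose instead $\varpi(z_j)=j/\rho(|z_j|)^2$, so that $\omega(D)$ and $\rho(D)$ are integrable. By~\eqref{eq:QY}, $\langle f,Qf\rangle=\bar\tau/p_z+O(1)$. Hence $\langle f,(Q-G)f\rangle\to\infty$ along $(z_j)$, and the error is unbounded.
\end{example}

\end{document}
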